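# A complete Devil's staircase of Peierls insulators in the XXZ-Bose-Hubbard chain

Claude

*Autonomous unpublished manuscript*

## Abstract

We study bosons on a chain whose tunneling $t+\alpha\sigma^z$ is controlled by antiferromagnetically coupled bond spins. Simulations of finite chains have indicated that this model hosts a Devil's staircase of Peierls insulators. For hard-core bosons and Ising spins we prove that it does, in the thermodynamic limit and at every fixed coupling $0.9t\le\alpha<t$. Every rational density has a gapped step at negative magnetization, and every rational density in $[1/3,2/3]$ has one at positive magnetization. The steps fill their parameter window up to a set of Hausdorff dimension zero, and we give an exact formula for their widths. We then prove that each step survives at finite on-site repulsion and nonzero spin exchange. Finally, we compute the quantized Berry phase of every step. It obeys a parity rule and is not fixed by the sign of the magnetization.

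## 1 Introduction

Mixtures of ultracold atoms offer a way to make the bonds of an optical lattice dynamical. If a trapped spin on each bond modulates the tunneling of a second species, strongly repulsive bosons can undergo a Peierls transition [1]. The resulting insulators break translation symmetry and can carry a quantized topological invariant [2].

Chanda, González-Cuadra, Lewenstein, Tagliacozzo and Zakrzewski added antiferromagnetic interactions between the spins [3]. From density matrix renormalization group calculations, they reported a complete Devil's staircase of Peierls insulators, trivial for positive magnetization and topological for negative magnetization. Such calculations resolve finitely many steps. They cannot decide whether every rational density is stable, or whether the steps exhaust the parameter range. See [4] for a review and [5] for recent numerical work on a fermionic version. We know of no proof of a staircase in these models.

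Complete staircases are established for lattice gases with convex long-range repulsion [6] and for hyperbolic Frenkel-Kontorova models [7, 8]. They also arise when one maximizes the growth of products of two real matrices [9]. Here, however, the force between spins is mediated by quantum particles and contains many-body terms of every order. In the closely related Falicov-Kimball chain, Lemberger identified the ground state at density $p/q$ for couplings that grow exponentially with $q$ [10]. A complete staircase was argued for there at leading perturbative order [11].

In this work we treat all denominators at one fixed coupling. We show that cutting an irregular bond pattern in two places and reconnecting it lowers the energy. This operation is modeled on Aubry's crossing lemma [7] and on the resolution of crossings of curves on a punctured torus [12]. The energy gain is an oscillatory integral that is exponentially small in $q$, and our main task is to determine its sign. To pass to quantum spins we adapt the spectral-flow approach to gap stability [13, 14].

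Section 2 defines the model and states the results. Section 3 derives the staircase and its Berry phases. Section 4 includes spin exchange and finite repulsion, and Sec. 5 concludes.

## 2 XXZ-Bose-Hubbard chain

### 2.1 The model

On a ring of $L$ sites, with a spin $1/2$ on each bond, we consider

$$
\begin{aligned}
\hat H={}&-\sum_i(t+\alpha\hat\sigma^z_i)\hat B_i+\frac U2\sum_i\hat n_i(\hat n_i-1)-\mu\hat N\\
&+\frac{J_z}{4}\sum_i\hat\sigma^z_i\hat\sigma^z_{i+1}+\frac J4\sum_i(\hat\sigma^x_i\hat\sigma^x_{i+1}+\hat\sigma^y_i\hat\sigma^y_{i+1})+h_z\hat M .
\end{aligned}\tag{1}
$$

Here $\hat B_i=\hat b_i^\dagger\hat b_{i+1}+\text{H.c.}$, $\hat N=\sum_i\hat n_i$, $\hat M=\sum_i\hat\sigma_i^z$ and $J_z=J\Delta$. We write $\rho=N/L$ and $m=M/L$. Occupations are truncated at any fixed $n_0\ge2$; Ref. [3] uses $n_0=2$. The *Ising limit* is $U=\infty$ and $J=0$, at fixed $J_z$.

We choose units with $t+\alpha=1$. A strong bond ($\uparrow$) then has tunneling $1$, and a weak bond ($\downarrow$) has tunneling $\epsilon=t-\alpha$. Throughout,

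$$0.9t\le\alpha<t,\qquad\text{equivalently}\qquad 0<\epsilon\le 1/19 .$$

We study two parameter windows, labeled by the sign of $m$. In both we require

$$0.7<|\mu|<0.85,\qquad |\nu-\nu_\pm|<1/20,$$

with the following conditions and definitions.

| Window | Condition | $\nu$ | $\nu_\pm$ | Block $A$ | $\rho_A$ |
|---|---|---|---|---|---|
| $+$ | $h_z=0$ | $J_z-\lvert\mu\rvert$ | $2\sqrt2-3$ | $\uparrow\uparrow\downarrow$ | $1/3$ |
| $-$ | $J_z\ge2$ | $J_z-2h_z-\lvert\mu\rvert$ | $-1$ | $\downarrow$ | $0$ |

A single sweep of $\mu$ can cover the whole range of $\nu$, for example at $J_z=0.6$ in window $+$. The ground states will be built from $A$ and the dimer block $B=\,\uparrow\downarrow$.

The *most homogeneous pattern* of density $p/q\le1/2$, with $p,q$ coprime, has its minority spins on the bonds $i$ with $\lfloor(i+1)p/q\rfloor>\lfloor ip/q\rfloor$. The minority spin is $\downarrow$ in window $+$ and $\uparrow$ in window $-$.

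### 2.2 Summary of results

Define

$$
T_\uparrow(z)=\begin{pmatrix}z&-1\\1&0\end{pmatrix},\qquad
T_\downarrow(z)=\begin{pmatrix}z/\epsilon&-1/\epsilon\\ \epsilon&0\end{pmatrix},\qquad
c=\epsilon+\frac1\epsilon,\qquad z_*=-\frac35 .
$$

**Theorem 1 (complete staircase).** *Consider the Ising limit in either window, with $\mu<0$. As $L\to\infty$, the ground-state density is a continuous nondecreasing function of $\nu$ with range $[\rho_A,1/2]$.*

*(a) Every rational $\rho=p/q$ in this range is taken on an interval of positive length, called its step. Inside the step, for large multiples $L$ of $q$, there are exactly $q$ ground states. They have $N=\rho L$, and their spins form the translates of the most homogeneous pattern, so $m=\pm|1-2\rho|$. The gap above them is bounded below uniformly in $L$.*

*(b) The values of $\nu$ that lie inside no step form a set of Hausdorff dimension zero.*

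*(c) For $\rho_A<p/q<1/2$, let $x(z)$ be the trace of the product of the matrices $T_\uparrow,T_\downarrow$ over one unit cell of the pattern. The width of the step is*

$$
\frac q\pi\int_0^\infty\log\left|\frac{x(z_*+i\omega)^2-4}{x(z_*+i\omega)^2-c^2}\right|d\omega .\tag{2}
$$

*For $\mu>0$ the same statements hold with $\rho$ replaced by $1-\rho$.*

The densities covered are therefore $[1/3,2/3]$ in window $+$ and $[0,1]$ in window $-$.

**Theorem 2 (quantum stability).** *Fix a compact set of parameters inside a step of denominator $q$. There are $U_0,J_0,g_0>0$ such that the following holds for $U\ge U_0$, $|J|\le J_0$ and large multiples $L$ of $q$.*

*The $q$ lowest levels of (1) agree up to $O(L^{-\infty})$ and are separated from all others by at least $g_0$. They have exactly the $N$ and $M$ of Theorem 1. Their span has a basis obtained from the Ising-limit ground states by almost-local unitary flows that commute with $\hat N$, $\hat M$, translations and reflections. In this basis, $\langle\hat\sigma_i^z\rangle$ differs from the Ising pattern by $O(U^{-1}+|J|)$.*

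Here $O(L^{-\infty})$ means smaller than every inverse power of $L$. By Theorem 1(b), finitely many steps cover any prescribed fraction less than one of the range of $\nu$. Hence, for large but finite $U$ and $\Delta$, at least that fraction consists of gapped Peierls insulators.

**Theorem 3 (parity rule).** *In each ground state of Theorem 1, the local Berry phase of a bond on a mirror axis is $\pi$ if the bond is strong and $0$ if it is weak. For even $q$, the unit cell contains one axis bond of each kind. For odd $q$, it contains exactly one axis bond, whose Berry phase is*

$$\gamma=\pi\,\frac{q(1+m)}2\pmod{2\pi}.\tag{3}$$

At $\rho=2/3$, Eq. (3) selects $m<0$ as the topological sign, in agreement with [3]. At $\rho=2/5$ and $3/5$ it selects $m>0$.

Below, $C$ denotes positive constants that may depend on $\epsilon$, $n_0$, the step and the compact parameter set, but not on $L$ or $U$.

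## 3 Commensurate order

In the Ising limit the spins are conserved, and the bosons map to free fermions. Particle-hole symmetry lets us take $\mu<0$.

### 3.1 Bosonic Peierls mechanism

The weak bonds divide the ring into clusters. A cluster of $\ell$ sites corresponds to the block $\uparrow^{\ell-1}\downarrow$. Put $\kappa=\nu+|\mu|$. Up to a constant times $L$, the spin energy is a sum over clusters of terms $S_\ell$. We have $S_1=0$ and, for $\ell\ge2$,

$$
S_\ell=-\kappa\quad(\text{window }+),\qquad S_\ell=-(\ell-1)\kappa+(\ell-2)J_z\quad(\text{window }-).\tag{4}
$$

We first consider cyclic words $W$ in the blocks $A$ and $B$. Other clusters are excluded in Sec. 3.3. Let $|W|$ be the number of bonds and $p(W)$ the number of clusters with more than one site.

Isolated clusters of one, two and three sites have the one-body levels $\{0\}$, $\{\pm1\}$ and $\{0,\pm\sqrt2\}$. The weak bonds add a perturbation of norm at most $2\epsilon$. The periodic extension of $W$ therefore has a gap containing $(-1+2\epsilon,-2\epsilon)$, with $p(W)$ bands below it. Both $\mu$ and $z_*$ lie in this gap.

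Let $E(W)$ be the tunneling energy per period of these filled bands. The total energy per period is $E(W)-\nu p(W)$.

Let $T_W$ be the ordered product of transfer matrices, $x_W$ its trace, and $\Lambda_W$ its eigenvalue of larger modulus. If $W$ has $n_\downarrow$ weak bonds, its Bloch Hamiltonian has characteristic polynomial $\epsilon^{n_\downarrow}(x_W-2\cos k)$, up to a shift of $k$. In particular, all zeros of $x_W$ are real.

Now use $|y|=\frac2\pi\int_0^\infty\log(|y+i\omega|/\omega)\,d\omega$ and average over $k$. For any real $z$ in the gap, this gives the Coulson formula [15]

$$
E(W)=z\,p(W)-\frac{z|W|}2-\frac1\pi\int_0^\infty\log\frac{\epsilon^{n_\downarrow}|\Lambda_W(z+i\omega)|}{\omega^{|W|}}\,d\omega .\tag{5}
$$

**The tree of patterns.** Start from the pair $(A,B)$, and give each pair $(u,v)$ the two children $(u,uv)$ and $(uv,v)$. We use the following standard facts about the resulting Christoffel words [16].

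- Every pair satisfies $p(v)|u|-p(u)|v|=1$.
- Every reduced fraction in $(\rho_A,1/2)$ equals $p(w)/|w|$ for exactly one word $w=uv$.
- The periodic extension of $w$ is the most homogeneous pattern, and it is mirror symmetric.

The traces of every pair satisfy

$$
x_u^2+x_v^2+x_{uv}^2-x_ux_vx_{uv}=c^2 .\tag{6}
$$

For the single bonds $(\uparrow,\downarrow)$ this is a direct calculation. It propagates to $(A,B)$ and down the tree because $x_{uuv}=x_ux_{uv}-x_v$ and $x_{uvv}=x_vx_{uv}-x_u$. This energy-independent invariant is known from the off-diagonal Fibonacci chain [17].

We choose the signs of $T_A$ and $T_B$ so that their traces are positive at $z_*$. This affects neither (5) nor (6). Then $x_B=(1+\epsilon^2-z^2)/\epsilon$, and

$$
x_A=\begin{cases}-z(2+\epsilon^2-z^2)/\epsilon&(+)\\ -z/\epsilon&(-)\end{cases},\qquad x_{AB}=x_Ax_B\pm z .
$$

At $z_*$ we have $x_A,x_B\ge11$ and $x_{AB}\ge0.384/\epsilon^2\ge\sqrt{52}\,c$. Induction with $x_{uuv}\ge(x_u-1)x_{uv}$, and its counterpart for $uvv$, gives for every $w=uv$

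$$
x_w\ge\max(x_u,x_v),\qquad x_w^2\ge52c^2,\qquad x_w-1\ge10^{\,n(w)}\qquad\text{at }z=z_* .\tag{7}
$$

Here $n(w)\ge|w|/3$ is the number of blocks in $w$.

### 3.2 Reconnection of bond patterns

For $w=uv$, consider the interval around $z_*$ on which $x_w>0$. Since $w$ contains both $A$ and $B$, its endpoints lie within $2\epsilon$ of $-1$ and of $0$. On this interval $\log x_w$ is concave, because $x_w$ has only real zeros.

Let $z_w$ be the maximum point and $\bar x_w$ the maximum value. Define

$$
\beta_w^2=\sum_j\frac1{(z_w-z_j)^2},\qquad \delta_w=\frac{c^2-4}{\bar x_w^2\beta_w},
$$

where the $z_j$ are the zeros of $x_w$. One zero is within distance $1$ of $z_w$, so $\beta_w\ge1$. By (7),

$$
0<\delta_w\le\min\{1/52,\ c^2\,100^{-|w|/3}\}.\tag{8}
$$

We will evaluate (5) on the vertical line through $z_w$. First we show that this line avoids the bands of $u$ and $v$.

**Lemma 1.** *On the segment $\Sigma_w$ joining $z_*$ to $z_w$, we have $x_u,x_v\ge6$ and $x_w^2\ge52c^2$.*

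*Proof.* The bound on $x_w$ follows from (7) and concavity. If $x_u$ or $x_v$ vanished on $\Sigma_w$, Eq. (6) would give $x_w^2\le c^2$ there. Hence both are positive on $\Sigma_w$.

Set $\bar x_A=\bar x_B=1.11/\epsilon$, which bounds $x_A$ and $x_B$ on $(-1-2\epsilon,2\epsilon)$. Then $x_u(z_w)\le\bar x_u$ and $x_v(z_w)\le\bar x_v$ for every pair. Put

$$\Gamma_w=\frac{\bar x_w}{\max(\bar x_u,\bar x_v)},\qquad k_w=\frac{c^2}{\bar x_w^2}.$$

Equation (6) implies $x_ux_vx_w\ge x_w^2-c^2$, so

$$x_u(z_w),\ x_v(z_w)\ge(1-k_w)\Gamma_w .\tag{9}$$

Consider the child $w'=uw$; the child $wv$ is symmetric. The traces $x_{w'}$ and $x_v$ are the two roots of (6) at fixed $x_u$ and $x_w$. Thus

$$x_{w'}x_v=x_u^2+x_w^2-c^2 .$$

It follows that $x_{w'}>0$ on $\Sigma_w$. Evaluating at $z_w$ gives $\bar x_{w'}\ge(1-k_w)\Gamma_w\bar x_w$. If $\Gamma_w\ge6$, then $\bar x_w\ge\bar x_u$, and therefore $\Gamma_{w'}\ge(1-k_w)\Gamma_w$.

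At the root, $\Gamma_{AB}\ge6.57$ and $k_{AB}\le1/52$. As long as $\Gamma\ge6$, the number $k$ falls by a factor of at least $36$ per generation. By induction,

$$(1-k_w)\Gamma_w\ge6.57\prod_{j\ge0}\Big(1-\frac{36^{-j}}{52}\Big)>6 .$$

So $x_u,x_v\ge6$ at both ends of $\Sigma_w$. Concavity of their logarithms extends the bound to the whole segment. ∎

The next lemma limits the cancellations along the vertical line, uniformly in the period.

**Lemma 2.** *With $G(\omega)=\bar x_w^2/x_w(z_w+i\omega)^2$,*

$$
\int_0^\infty|G|\,d\omega\le\frac\pi{2\beta_w},\qquad
\int_0^\infty\operatorname{Re}G\,d\omega\ge\frac1{\sqrt{\pi e}}\,\frac\pi{2\beta_w}.
$$

*Proof.* Let $a_j=1/(z_w-z_j)$, so that $G=\prod_j(1+i\omega a_j)^{-2}$. The first bound follows from $|G|\le(1+\beta_w^2\omega^2)^{-1}$.

For the second, write $G=\mathbb E\,e^{-i\omega Y}$ with $Y=\sum_ja_j(\xi_j+\xi_j')$, where the $\xi_j,\xi_j'$ are independent exponential variables of mean one. Since $z_w$ is a critical point, $\sum_ja_j=0$. Thus $Y$ has mean zero and variance $2\beta_w^2$.

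The density $f$ of $Y$ is a convolution of log-concave densities, so it is log-concave. Jensen's inequality and the Gaussian bound on entropy give

$$\log f(0)\ge\int f\log f\ge-\tfrac12\log(4\pi e\beta_w^2).$$

Fourier inversion gives $\int_0^\infty\operatorname{Re}G\,d\omega=\pi f(0)$, which proves the claim. ∎

A *collection* is a finite family of cyclic words, and its energy is the sum of their energies $E$. Consider a collection written in the letters $u,v$. Each letter $i$ has a successor $i^+$ in its own word; a one-letter word is its own successor.

Suppose that $(i,i^+)$ reads $uu$ and $(j,j^+)$ reads $vv$. A *reconnection* exchanges the successors of $i$ and $j$, producing junctions $uv$ and $vu$. It either joins two words or splits one.

**Lemma 3.** *Every reconnection lowers the energy by an amount between $\delta_w/25$ and $5\delta_w/8$, where $w=uv$.*

*Proof.* We work in the region $\operatorname{Re}z\in\Sigma_w$, $\operatorname{Im}z\ge0$. The modulus of a polynomial with real zeros increases with $\operatorname{Im}z$. So Lemma 1 holds for the moduli throughout this region. Define

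$$
r^2=\frac{c^2-4}{x_w^2-4},\qquad\tau=\sqrt{1-r^2},\qquad\zeta=r/\tau .
$$

Then $|r|^2\le1/52$ and $|\zeta|^2\le1/51$.

*Normal form.* Diagonalize $T_w=\operatorname{diag}(\Lambda_w,\Lambda_w^{-1})$. Substituting $T_v=T_u^{-1}T_w$ into (6) shows that the diagonal entries of $T_u$ have product $\tau^2$. After rescaling the basis,

$$
T_u=\begin{pmatrix}\lambda_u&0\\0&\lambda_u^{-1}\end{pmatrix}\mathsf R,\qquad
T_v=\mathsf R^{-1}\begin{pmatrix}\lambda_v&0\\0&\lambda_v^{-1}\end{pmatrix},\qquad
\mathsf R=\begin{pmatrix}\tau&-r\\r&\tau\end{pmatrix},\tag{10}
$$

with $\lambda_u\lambda_v=\Lambda_w$.

Since $x_u=\tau(\lambda_u+\lambda_u^{-1})$ and $|x_u|\ge6$, one of $|\lambda_u|^{\pm2}$ exceeds $33$. The same holds for $v$. At $z_*$, the alternative $\lambda_u<1$ would give $\lambda_v>5.7\Lambda_w$ and hence $x_v>x_w$, contradicting (7). By symmetry and continuity, $|\lambda_u|^2,|\lambda_v|^2\ge33$ throughout the region.

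*Leading eigenvalues.* Let $\varsigma_i=1$ at a junction $uu$, $\varsigma_i=-1$ at a junction $vv$, and $\varsigma_i=0$ otherwise. By (10), the matrix between the diagonal factors of $i$ and $i^+$ is $\mathsf R^{\varsigma_i}$. Eigenvectors of the form $(1,y_i)^{\mathsf T}$ are obtained from

$$
y_i=\lambda_i^{-2}\,\frac{y_{i^+}+\varsigma_i\zeta}{1-\varsigma_i\zeta y_{i^+}} .
$$

Each of these maps preserves the disc $|y|\le|\zeta|/31$ and has Lipschitz constant at most $1/32$ there. The system therefore has a unique solution in that disc, and

$$
\prod_W\Lambda_W=\prod_i\lambda_i\,\tau^{|\varsigma_i|}\,(1-\varsigma_i\zeta y_{i^+}).\tag{11}
$$

Each factor on the right has modulus greater than $5$. This confirms that we have found the larger eigenvalues. It also shows that $\Sigma_w$ lies in the gap of every word in $u,v$, so (5) may be used at $z=z_w$.

*Effect of a reconnection.* Denote the new solution by $y'$. Only the equations at $i$ and $j$ change, and the successor map is a permutation. Therefore

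$$\|y-y'\|_1\le\tfrac4{31}|\zeta|+\tfrac1{32}\|y-y'\|_1,\qquad\text{so}\qquad\|y-y'\|_1\le0.134\,|\zeta| .$$

In (11), two factors $\tau$ disappear. The remaining change in the logarithm has modulus at most

$$1.001\Big(\tfrac2{31}+0.134\Big)|\zeta|^2\le0.21\,|r|^2 .$$

We also have $|\log\tau^2+r^2|\le0.01|r|^2$ and $4/|x_w|^2<10^{-3}$. Together these give

$$
\left|\,\log\frac{\prod|\Lambda'_W|}{\prod|\Lambda_W|}-\operatorname{Re}\frac{c^2-4}{x_w^2}\right|\le\frac{c^2-4}{4|x_w|^2}.\tag{12}
$$

The other terms in (5) are unchanged, since they depend only on the total numbers of letters. By Lemma 2, the energy decreases by at least

$$\frac{\delta_w}2\Big(\frac1{\sqrt{\pi e}}-\frac14\Big)>\frac{\delta_w}{25},$$

and by at most $5\delta_w/8$. ∎

### 3.3 Staircases of Peierls insulators

We now prove Theorem 1.

**Optimal patterns.** Take a collection with the same numbers of blocks $A$ and $B$ as a power of a Christoffel word $w$. Start at the root of the tree.

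At a pair $(u,v)$, reconnect until either no $uu$ or no $vv$ remains. The outcome is fixed by the letter counts, because

$$\#uu-\#vv=\#u-\#v .$$

If no $vv$ remains, the collection can be rewritten in the letters $(u,uv)$. If no $uu$ remains, it can be rewritten in $(uv,v)$. This follows the path through the tree that leads to $w$. At the last pair both kinds of junction disappear, and only powers of $w$ remain.

By Lemma 3, every move strictly lowers the energy. The minimal energy per site at density $\rho_w=p(w)/|w|$ is therefore

$$e(\rho_w)=E(w)/|w| .$$

Collections include mixtures of different densities, so $e$ is strictly convex on the rationals. We extend it by continuity and put $e_\nu=\min_\rho\,[e(\rho)-\nu\rho]$. The minimizer is unique and continuous in $\nu$. The step of $w$ is the interval between the one-sided derivatives $e'_-(\rho_w)$ and $e'_+(\rho_w)$.

**Widths.** Let $w=uv$ and $q=|w|$. Use the words $uw^n$ and $w^nv$ to compute the two derivatives. The determinant relation for Christoffel pairs gives

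$$
e'_+(\rho_w)-e'_-(\rho_w)=q\lim_{n\to\infty}\big[E(uw^n)+E(w^nv)-E(w^{2n+1})\big].
$$

The bracket is the gain from a single reconnection. Hence the width lies between $q\delta_w/25$ and $5q\delta_w/8$, and in particular it is positive.

By (10), $\Lambda_{uw^n}\Lambda_{w^nv}/\Lambda_w^{2n+1}\to\tau^2$. Insert this into (5) at $z_*$. Equation (12) justifies dominated convergence, and we obtain (2).

For example, as $\epsilon\to0$ a residue calculation in (2) gives the width $9\epsilon^2/4$ for $\rho=1/3$ in window $-$. For $\rho=2/5$ in window $+$ it gives $5(11\sqrt2-8)\epsilon^2/32$.

**Completeness.** The chord of $e$ between $\rho_u$ and $\rho_v$ has slope $\chi=|u|E(v)-|v|E(u)$. The chord between the densities of $u$ and $u^nv$ has slope

$$\chi-|u|\,\big[E(u^n)+E(v)-E(u^nv)\big].$$

This bracket is again the gain from one reconnection. Letting $n\to\infty$, and arguing in the same way for $v$, we find

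$$
\chi-\tfrac58|u|\delta_w\le e'_+(\rho_u)\le e'_-(\rho_v)\le\chi+\tfrac58|v|\delta_w .\tag{13}
$$

Remove the interiors of all steps with denominator at most $Q$, where $Q\ge3$. Consecutive such fractions form pairs with $Q<|uv|\le2Q$. By (8) and (13), the remainder is covered by at most $Q^2$ intervals of length at most $2Qc^2\,100^{-Q/3}$. It therefore has Hausdorff dimension zero.

We must also check that the entire staircase fits in the window. Write the one-body Hamiltonian as $h_0+V$, where $V$ contains the weak bonds. Let $P_0$ project onto the filled levels of $h_0$, and let $P$ be any projection of equal rank. Since $h_0$ has a gap of at least $1$ and $\operatorname{Tr}P_0V=0$,

$$
\operatorname{Tr}P(h_0+V)-\operatorname{Tr}P_0h_0\ge\tfrac12\|P-P_0\|_2^2-\|P-P_0\|_2\|V\|_2\ge-\tfrac12\|V\|_2^2 .
$$

Thus each weak bond lowers $E$ by between $0$ and $\epsilon^2$. At the root this gives $|\chi-\nu_\pm|\le3\epsilon^2$. By (8) and (13), all transitions occur within

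$$3\epsilon^2+\frac{15}{8\cdot52}<\frac1{20}$$

of $\nu_\pm$. The two end steps, of $A$ and $B$, therefore also have positive length in the window.

**The cost of defects.** Fix $\nu$ inside the step of $w$, with density $p/q$. Call a bond a *defect* if the $2q+1$ bonds centered on it do not occur as a segment of the periodic pattern $w$. Let $K$ count the defects. Then $K=0$ only for translates of that pattern. We claim that

$$
X(W):=E(W)-\nu p(W)-e_\nu|W|\ge K(W)/C .\tag{14}
$$

Put $d=q\,p(W)-p|W|$. Because $\nu$ is inside the step, convexity gives $X(W)\ge|d|/C$. For $w=A$ or $B$, the number $|d|$ counts the blocks of the other kind, and (14) follows.

Otherwise $w=uv$, and the words $u,v$ have $d=-1,+1$. Add $|d|$ copies of one of them to obtain a collection of density $p/q$. Its total excess energy is at most $X(W)+C|d|\le CX(W)$.

Now reconnect this collection into powers of $w$. Only finitely many pairs lie on the path to $w$, so every move gains at least $1/C$. Every move removes at most $4q$ defects. This proves (14).

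**Other clusters.** Let $\Omega_\ell$ be the ground energy of the bosons on an isolated cluster of $\ell$ sites, including the chemical potential. Put $\phi_\ell=\Omega_\ell+S_\ell-\ell e_\nu$. We show that every cluster other than $A$ and $B$ satisfies

$$\phi_\ell\ge2\epsilon+\ell/200 .\tag{15}$$

In window $-$ we have $e_\nu\le0$, $\kappa\le-0.1$ and $\Omega_\ell\ge-(\ell-1)$. Hence $\phi_\ell\ge1.1\ell-3.1$, which suffices for $\ell\ge3$.

In window $+$ we have $e_\nu\le-(\sqrt2+\nu)/3$ and $\nu\ge-0.2216$. Hence $\phi_1\ge0.397$, and for $\ell\ge4$,

$$\phi_\ell\ge\Omega_\ell-|\mu|+0.22+0.397\,\ell .$$

The cluster holds at least one boson, so $\Omega_\ell-|\mu|$ is nondecreasing in $|\mu|$. It is enough to take $|\mu|=0.7$. For $\ell=4$, the value is $-(1+\sqrt5)/2$, which gives $\phi_4\ge0.189$.

For $\ell\ge5$, set $\vartheta=\pi/(\ell+1)$ and $\varphi=(n+\frac12)\vartheta$. The lowest $n$ levels sum to $1-\sin\varphi/\sin(\vartheta/2)$. We use

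$$\frac1{\sin(\vartheta/2)}\le\frac2\vartheta+0.05,\qquad 2\sin\varphi-0.7\varphi\le0.327\pi .$$

These give $\Omega_\ell-|\mu|\ge-0.1-0.327(\ell+1)$, and so $\phi_\ell\ge0.07\ell-0.207$. This proves (15).

**Finite rings.** On a ring, a word $W$ in $A,B$ gives fermions with periodic or antiperiodic boundary conditions, according to the particle parity. In both cases $p(W)$ levels lie below $\mu$.

In (5), the factor $|\Lambda_W|$ is then replaced by $|x_W\mp2|=|\Lambda_W|\,|1\mp\Lambda_W^{-1}|^2$. By (11), $|\Lambda_W|$ grows exponentially with $|W|$. Moreover,

$$|x_W(z_*+i\omega)|\ge|x_W(z_*)|\,(1+\omega^2/9)^{|W|/2}.$$

The ring energy is consequently $E(W)-\nu p(W)+O(e^{-|W|/C})$.

Now take an arbitrary spin configuration $\sigma$, with ground energy $\mathcal G_L(\sigma)$. Cut the weak bonds next to all clusters other than $A$ and $B$. This raises the energy by at most $2\epsilon$ per such cluster, since $\|\hat B_i\|=1$.

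Remove those clusters, and join the remaining segments into a ring $W$ by weak bonds. Joining cannot raise the energy, because a nonnegative ground state has $\langle\hat B_i\rangle\ge0$. From (15),

$$
\mathcal G_L(\sigma)-e_\nu L\ge X(W)+\frac{L-|W|}{200}-Ce^{-|W|/C}.\tag{16}
$$

The configuration with no weak bond is reduced to this case by weakening one bond, at a bounded cost.

Since $X\ge0$, Eq. (16) and periodic trial states identify $e_\nu$ as the ground energy per site throughout the window. Its derivative gives the density.

Inside a step, we also have $K(\sigma)\le K(W)+C(L-|W|)$. Let $E_0=e_\nu L+O(e^{-L/C})$ be the energy of the perfect pattern. For large multiples $L$ of $q$, Eqs. (14) and (16) give

$$
\mathcal G_L(\sigma)-E_0\ge K(\sigma)/C .\tag{17}
$$

Indeed, the error in (16) is exponentially small if $|W|\ge L/2$, and is dominated by the second term otherwise.

Finally, within each perfect pattern, $\mu$ is at distance at least $0.15-2\epsilon>0.04$ from the one-body spectrum. So the bosonic ground state is unique and gapped. This completes the proof of Theorem 1. ∎

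### 3.4 Topological Peierls insulators

We use the local Berry phase of Hatsugai [18], as in [2, 3]. At fixed spin pattern, multiply the tunneling on one bond by $e^{i\theta}$. The phase $\gamma$ is the Berry phase of the ground state as $\theta$ runs from $0$ to $2\pi$.

*Proof of Theorem 3.* Reflection about an axis bond sends $\theta$ to $-\theta$, so $\gamma\in\{0,\pi\}$. Keep the pattern fixed and turn the weak tunneling continuously to zero. The one-body gap remains open for every $\theta$, so $\gamma$ does not change.

For a weak bond, the final Hamiltonian is independent of $\theta$, and $\gamma=0$. A strong axis bond lies at the center of a cluster of even size, which must be a dimer. Its state is $(|10\rangle+e^{i\theta}|01\rangle)/\sqrt2$, and $\gamma=\pi$.

It remains to count the axis bonds. Modulo $q$, the reflection pairs up all other bonds. For odd $q$ it fixes exactly one bond. That bond is strong precisely when the number $q(1+m)/2$ of strong bonds in the cell is odd.

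For even $q$, the numbers of strong and weak bonds are $p$ and $q-p$ in some order, and both are odd. So one bond of each kind is fixed. ∎

## 4 Quantum spins and soft-core bosons

We follow the strategy of Refs. [13, 14]. Those results assume a frustration-free unperturbed Hamiltonian, which the Ising limit does not provide. We derive the necessary operator inequality from (17) instead.

### 4.1 Spectral flow

An operator is *almost local* at $i$ if it can be approximated by operators within distance $R$ of $i$, with an error that decays faster than every power of $R$. We use the following results [19].

Let $\hat H(s)$, $0\le s\le1$, be a smooth family of exponentially decaying interactions, plus arbitrary $s$-independent on-site terms. For each $g>0$ there is a rapidly decaying real function $F$, with $\int F=1$ and Fourier transform supported in $[-g,g]$. Write $\hat O(t')=e^{it'\hat H(s)}\hat Oe^{-it'\hat H(s)}$, and define

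$$
\mathcal F_s(\hat O)=\int F(t')\hat O(t')\,dt',\qquad
\partial_s\hat{\mathcal U}=i\left[\int dt'F(t')\int_0^{t'}(\partial_s\hat H)(t'')\,dt''\right]\hat{\mathcal U},
$$

with $\hat{\mathcal U}(0)=1$. These objects have three properties.

1. If a group of levels stays separated from the rest by at least $g$, then $\hat{\mathcal U}$ transports its spectral projection. Every $\mathcal F_s(\hat O)$ commutes with that projection.
2. Both $\mathcal F_s$ and conjugation by $\hat{\mathcal U}$ preserve almost locality, uniformly in $L$ and in the on-site terms.
3. Direct differentiation gives $\partial_s(\hat{\mathcal U}^\dagger\hat H\hat{\mathcal U})=\hat{\mathcal U}^\dagger\mathcal F_s(\partial_s\hat H)\hat{\mathcal U}$.

### 4.2 Stability of the steps

*Proof of Theorem 2.* Set $\eta=U^{-1}+|J|$ and $\hat D=\frac12\sum_i\hat n_i(\hat n_i-1)$.

**Removing virtual double occupancies.** Write $\hat H=U\hat D+\sum_k\hat H^{(k)}$, where $[\hat D,\hat H^{(k)}]=k\hat H^{(k)}$. The finite-range generator $\hat S=\sum_{k\ne0}\hat H^{(k)}/(kU)$ gives

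$$
e^{\hat S}\hat He^{-\hat S}=\hat H_0+\sum_i\hat V_i,\qquad \hat H_0=U\hat D+\hat H^{(0)}\big|_{J=0}.
$$

The interaction $\hat V_i$ is translation invariant, exponentially decaying and of strength $O(\eta)$. On the subspace $\hat D=0$, the operator $\hat H_0$ is the Ising-limit Hamiltonian. We again drop the constant omitted in (4).

**A lower bound on $\hat H_0$.** Obtain $\tilde H$ from $\hat H^{(0)}|_{J=0}$ by deleting all tunneling that involves multiply occupied sites. The deleted terms are bounded by $C\hat D$, so

$$\hat H_0\ge\tilde H+(U-C)\hat D .$$

The operator $\tilde H$ conserves the spins, and also the positions and occupations of multiply occupied sites. Those sites simply cut the chain. Put $\hat K_1=K(\hat\sigma^z)+\hat D$. For large $U$, Eq. (17) gives

$$\hat H_0-E_0\ge\hat K_1/C .\tag{18}$$

Next define $\hat H'(s)$ from $\tilde H$ by deleting the tunneling on defect bonds and multiplying the remaining weak tunneling by $s$. This is a finite-range Hamiltonian. In each sector of the conserved variables and particle parity, it describes free fermions.

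Its clusters have at most three sites, so its one-body spectrum stays at distance at least $0.04$ from $\mu$. Let $\hat{\mathcal N}(s)$ count particles above $\mu$ and holes below $\mu$.

Let $\hat{\mathcal U}_0$ be the spectral flow of $\hat H'(s)$ from $0$ to $1$, with filter width $0.04$. In each sector its generator is the second quantization of the one-body generator. Therefore

$$\hat{\mathcal N}(1)=\hat{\mathcal U}_0\,\hat{\mathcal N}(0)\,\hat{\mathcal U}_0^\dagger,\qquad[\hat{\mathcal U}_0,\hat K_1]=0 .$$

Deleting the defect bonds changes energies by at most $C\hat K_1$. It follows that

$$\hat H_0-E_0\ge0.03\,\hat{\mathcal N}(1)-C\hat K_1 .\tag{19}$$

For a perfect pattern with the wrong particle parity, the change of boundary condition shifts the filled-band energy by $O(e^{-L/C})$. This is absorbed in (19), because $\hat{\mathcal N}\ge1$ in that sector.

A convex combination of (18) and (19) gives a constant $g>0$, independent of $L$ and $U$, such that

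$$
\hat{\mathcal U}_0^\dagger(\hat H_0-E_0)\hat{\mathcal U}_0\ge g\hat K,\qquad\hat K=\hat K_1+\hat{\mathcal N}(0).\tag{20}
$$

The operator $\hat K$ is a sum of commuting finite-range terms $\hat K^{(i)}$ with nonnegative integer spectra. Its kernel is spanned by $q$ states $\Phi_j$, each a product of a perfect spin pattern and cluster ground states. The states $\hat{\mathcal U}_0\Phi_j$ are the Ising-limit ground states. Let $\hat P$ project onto the span of the $\Phi_j$.

**Turning on the perturbation.** Consider $\hat H_0+s\sum_i\hat V_i$, and let $\hat{\mathcal U}_1(s)$ be its flow with filter width $g/2$. Suppose that the gap above its $q$ lowest levels is at least $g/2$ up to the value $s$.

By properties 1–3, conjugation by $\hat{\mathcal U}_1(s)\hat{\mathcal U}_0$ turns this Hamiltonian into

$$\hat{\mathcal U}_0^\dagger\hat H_0\hat{\mathcal U}_0+\sum_i\hat Y_i .$$

The $\hat Y_i$ are translates of one another. They are almost local, have strength $O(\eta)$, and commute with $\hat P$.

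Average over a unit cell by setting $\hat Z_i=q^{-1}\sum_{k=0}^{q-1}\hat Y_{i+k}$. Translation invariance makes $\bar Z=\langle\Phi_j|\hat Z_i|\Phi_j\rangle$ independent of $i$ and $j$.

The off-diagonal elements between the $\Phi_j$ are $\eta\,O(L^{-\infty})$, because distinct patterns differ in every unit cell. Hence

$$\|(\hat Z_i-\bar Z)\Phi_j\|=\eta\,O(L^{-\infty}).\tag{21}$$

For $q\le R\le L/4$, let $\hat Z_i^{R}$ be a self-adjoint approximation of $\hat Z_i$ within distance $R$. Let $\hat Q_R$ project onto the states that agree with some $\Phi_j$ on all spins in that region and all clusters meeting it. Then

$$
\hat Q_{R+1}\le\hat Q_R,\qquad 1-\hat Q_R\le\sum_{|k-i|\le R+C}\hat K^{(k)} .\tag{22}
$$

The $\Phi_j$ are product states, so (21) and almost locality imply $\|(\hat Z_i^R-\bar Z)\hat Q_R\|=\eta\,O(R^{-\infty})$. Consequently

$$\hat O_R=(1-\hat Q_R)(\hat Z_i^R-\bar Z)(1-\hat Q_R)$$

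approximates $\hat Z_i-\bar Z$ with error $\eta\,O(R^{-\infty})$.

Both $\hat O_R$ and $\hat O_{R+1}$ vanish on the range of $\hat Q_{R+1}$. Therefore

$$\pm(\hat O_{R+1}-\hat O_R)\le\eta\,O(R^{-\infty})\,(1-\hat Q_{R+1}),\qquad\pm\hat O_q\le C\eta\,(1-\hat Q_q).$$

Summing over $R$ and $i$, and using (22), we obtain

$$
\pm\sum_i(\hat Z_i-\bar Z)\le C\eta\,\hat K+O(L^{-\infty}).\tag{23}
$$

By (20) and (23), the $q$ lowest levels lie within $O(L^{-\infty})$ of $E_0+L\bar Z$. All other levels are at least $g-C\eta-O(L^{-\infty})$ above them.

For small $\eta$ and large $L$, this gap exceeds $3g/4$. By continuity in $s$, the assumed bound $g/2$ can never fail, and the conclusion holds at $s=1$.

The required basis is $e^{-\hat S}\hat{\mathcal U}_1(1)\hat{\mathcal U}_0\Phi_j$. All three unitaries commute with $\hat N$, $\hat M$, translations and reflections. The flow $\hat{\mathcal U}_0$ commutes with every $\hat\sigma_i^z$, and the other two have generators of strength $O(\eta)$. This proves the remaining statements. ∎

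These symmetric flows also place each quantum ground state in the same reflection-protected phase as the corresponding state of Theorem 3.

## 5 Conclusions and outlook

We have established the Devil's staircase of the XXZ-Bose-Hubbard chain in explicit parameter windows. In the Ising limit it is complete at fixed coupling, its density has no jumps, and its step widths are given by (2). Every step extends to a gapped phase of the quantum model. The Berry phases follow a parity rule, so for odd periods exactly one sign of the magnetization is topological, and which one depends on the filling.

Some restriction on the density is necessary at positive magnetization. At $\epsilon=0$ and $\rho=1/9$, the homogeneous crystal has tunneling energy $-2\cos(\pi/10)\approx-1.902$ per boson. Packing the weak bonds into an empty Néel domain leaves seven sites per boson in a uniform chain, with energy $-(14/\pi)\sin(\pi/7)\approx-1.934$. The two states have the same $N$, $M$ and spin energy per site. That crystal is therefore not a ground state for small $\epsilon$.

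Our estimates do not reach the point $\alpha=t/2$, $U=20t$, $\Delta=2$ simulated in [3], and we have not treated the supersolids reported there. The thresholds in Theorem 2 depend on the step, so completeness is proved only in the Ising limit. We expect a fixed spin exchange to melt the exponentially narrow steps of large period. Proving this remains open.
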